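\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Ranks of regulators of the Hesse cubic curves and other modular families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Regulators, Bloch-Beilinson conjecture, Kronecker-Eisenstein series}

\begin{document}

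\begin{abstract}
We count the zeros of the real regulator of an element of $K_2$ supported on the torsion points of a universal elliptic curve. It follows that the four standard elements on the Hesse cubic curves are linearly independent for all complex parameters outside an explicit finite set. On the modular curves $Y_1(N)$, $N\geq5$, of genus zero, the regulator of Bloch's elements has maximal rank at every algebraic point. For almost all elliptic curves over $\Q$, the elements attached to the points of order $N$ are independent for all $N\geq3$ simultaneously. We also find infinitely many elliptic curves over $\Q$ carrying two elements whose regulators have an irrational ratio.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $F$ of degree $d$. The regulator is a map
$$r_{\D,F}\colon H^2_{\M}(E,\Q(2))\to H^2_{\D}(E_{/\R},\R(2))\cong\R^d .$$
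According to Bloch \cite{Bloch} and Beilinson \cite{Beilinson}, it should identify $H^2_{\M}(E,\Q(2))_{\Z}\otimes\R$ with its target, and its determinant should be a rational multiple of $\pi^{-2d}L(E,2)$. Most of the explicit elements on which this has been tested are supported on torsion points. Bloch and Grayson \cite{BG} observed numerically that such elements satisfy unexpected relations on certain curves, so their independence cannot be taken for granted.

Independence is usually established by comparison with an $L$-value (Bloch \cite{Bloch}), by numerical computation (Dokchitser, de Jeu and Zagier \cite{DJZ}), or from the asymptotics near a singular fiber (Liu and de Jeu \cite{LJ}; Brunault, de Jeu, Liu and Rodriguez Villegas \cite{BJLR}). These methods apply to special fibers, to individual fibers, and to large parameters, respectively. Our aim is to treat every fiber.

Consider first the Hesse cubic curve
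$$X_t\colon\ x_0^3+y_0^3+z_0^3=3tx_0y_0z_0\qquad(t\in\C\setminus\mu_3),$$
and put $\zeta=e^{2\pi i/3}$. Nemoto \cite{Nemoto} attaches to the four subgroups of order $3$ the elements
$$\xi(\zeta)_t,\ \xi(\rho)_t,\ \xi(\rho\zeta)_t,\ \xi(\rho\zeta^2)_t\in H^2_{\M}(X_t,\Q(2)),$$
which we abbreviate as $\xi_{1,t},\dots,\xi_{4,t}$. He gives hypergeometric formulas for their regulators and shows that they are independent on the total space of the family. Write
$$r_t\colon\R^4\to H^1(X_t(\C),\R(1)),\qquad (f_j)\mapsto\sum_jf_j\,r_{\D,\C}(\xi_{j,t}).$$
Let $T$ be the group of order $12$ generated by $t\mapsto\zeta t$ and $t\mapsto(t+2)/(t-1)$, and put
$$\Sigma=T\cdot\{1+\delta/3\mid \delta\text{ divides }27\text{ in }\Z[\zeta]\}\subset\mathbb{P}^1(\Q(\mu_3)).$$
This is a finite set.

\begin{thm}\label{thm:hesse}
\begin{enumerate}[{\rm(i)}]
\item For any two distinct $t,t'\in\C\setminus\mu_3$, the map
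$$r_t\oplus r_{t'}\colon\R^4\to H^1(X_t(\C),\R(1))\oplus H^1(X_{t'}(\C),\R(1))$$
is bijective.
\item If $t\notin\Sigma$, then $\xi_{1,t},\dots,\xi_{4,t}$ are linearly independent.
\end{enumerate}
\end{thm}

Next let $P$ be a point of order $N$ on $E$, and put $m=\lfloor(N-1)/2\rfloor$. Bloch's construction gives elements $\eps(P),\eps(2P),\dots,\eps(mP)$ (see Section 3). Let $W\subset\Q^m$ be the space of vectors $(f_j)$ for which $\sum f_j\eps(jP)$ is integral, and write
$$r_{E,P}\colon\R^m\to\R^d,\qquad(f_j)\mapsto\sum_jf_j\,r_{\D,F}(\eps(jP)).$$

\begin{thm}\label{thm:rank}
Let $N\in\{5,6,7,8,9,10,12\}$. Let $(E,P)$ be any algebraic point of $Y_1(N)$, let $F$ be its field of definition, and put $d=[F:\Q]$.
\begin{enumerate}[{\rm(i)}]
\item The rank of $r_{E,P}$ is $\min(m,d)$.
\item If $N\neq9,12$, then the rank of $r_{E,P}$ on $W\otimes\R$ is $\min(\dim W,d)$. If moreover $\dim W\leq d$, then $\eps(P),\dots,\eps(mP)$ are linearly independent.
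\end{enumerate}
\end{thm}

Thus, in the situation of (ii), a relation can occur only if $\dim W>d$, that is, only when the Bloch-Beilinson conjecture forces one. When $\dim W=d$, the regulator determinant of the integral elements never vanishes. This covers all parameters in families of the kind studied in \cite{BJLR} (see Remark \ref{rmk:units}).

For arbitrary level we have the following.

\begin{thm}\label{thm:level}
Let $E$ be an elliptic curve over a number field $k$ with $j(E)\neq0,1728$, and let $N\geq3$. Let $H\subset\SL_2(\Z/N\Z)$ be the image of $\operatorname{Gal}(\overline{k}/k(\mu_N))$ acting on $E[N]$. Suppose that the index of $\pm H$ is less than $12$. Then the regulators over $k(E[N])$ of the elements $\eps(P)$, where $P$ runs over the points of exact order $N$ modulo sign, are linearly independent over $\R$.
\end{thm}

If $k=\Q$ and the adelic Galois image has index less than $12$, the hypothesis holds for all $N\geq3$. By Jones \cite{Jones}, the index is $2$ for almost all elliptic curves over $\Q$ ordered by height. The number $12$ is optimal (Remark \ref{rmk:sharp}).

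Over $\Q$ the regulator is a single real number, and one may also ask for linear independence over $\Q$.

\begin{thm}\label{thm:irr}
Let $N\in\{7,8,9,10,12\}$. There are infinitely many elliptic curves $E$ over $\Q$ with a rational point of order $N$ such that
$$\dim_{\Q}r_{\D,\Q}\bigl(H^2_{\M}(E,\Q(2))\bigr)\geq m-1\geq2 .$$
For each of them, some regulator is an irrational multiple of $\pi^{-2}L(E,2)$.
\end{thm}

Hence the integrality condition introduced in \cite{BG} cannot be omitted from the conjectural formula for $L(E,2)$.

The idea behind the first three theorems is the following. By Bloch's formula, the regulator is a non-holomorphic Eisenstein series $R$ of weight one. It satisfies
$$\frac{\partial R}{\partial\bar\tau}=\frac{i}{2y}\,\overline{R}.$$
This is an equation of the type studied by Carleman, Bers and Vekua (see \cite{Vekua}), and its solutions have only zeros of positive index. Therefore the classical valence formula holds for $R$ (Theorem \ref{thm:valence}). A combination with trivial regulator over a number field produces a zero at every Galois conjugate, and in genus zero the resulting bound matches the number of elements exactly. For Theorem \ref{thm:irr} we use the theory of $G$-functions. The link between these regulators and Eisenstein series of weight three is well known; see Rodriguez Villegas \cite{Rod} and Graham, Horawa, Lack and Luo \cite{GHLL}.

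Our results concern the subspace generated by the elements above. We do not prove that $H^2_{\M}(E,\Q(2))_{\Z}$ is finite-dimensional, and we do not identify our determinants with $L$-values. In particular, the conjecture of Boyd \cite{Boyd} and Rodriguez Villegas \cite{Rod} on $L(X_t,2)$ for all $3t\in\Z$ is not settled here.

\section{Zeros of Kronecker-Eisenstein series}

Fix $N\geq3$. Let $\HH$ be the upper half plane, and write $y=\operatorname{Im}\tau$.

\begin{dfn}
For an odd function $\psi\colon(\Z/N\Z)^2\to\R$, put
$$R_\psi(\tau)=y\sum_{(c,d)\neq(0,0)}\frac{\psi(c,d)}{\lambda^2\bar\lambda},\qquad
G_\psi(\tau)=\sum_{(c,d)\neq(0,0)}\frac{\psi(c,d)}{\lambda^3},$$
where $(c,d)\in\Z^2$ and $\lambda=c\tau+d$. The constant term of $G_\psi$ at $i\infty$ is
$$a(\psi)=2\sum_{n\geq1}\frac{\psi(0,n)}{n^3}.$$
\end{dfn}

The series for $R_\psi$ still converges absolutely and locally uniformly if $\bar\tau$ is replaced by an independent variable in the lower half plane. Hence $R_\psi$ is real analytic and can be differentiated term by term. For $\gamma\in\SL_2(\Z)$, put $(\psi|\gamma)(v)=\psi(v\gamma^{-1})$, and let $j(\gamma,\tau)$ be the usual automorphy factor. Then
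\begin{equation}\label{eq:mod}
R_\psi(\gamma\tau)=j(\gamma,\tau)R_{\psi|\gamma}(\tau),\qquad
G_\psi(\gamma\tau)=j(\gamma,\tau)^3G_{\psi|\gamma}(\tau).
\end{equation}

\begin{ppn}\label{ppn:pde}
We have
$$\frac{\partial R_\psi}{\partial\bar\tau}=\frac{i}{2y}\overline{R_\psi},\qquad
\frac{\partial(yR_\psi)}{\partial\tau}=-iyG_\psi .$$
\end{ppn}

\begin{proof}
Since $\lambda-\bar\lambda=2icy$, we have
$$\frac{\partial}{\partial\bar\tau}\frac{y}{\bar\lambda}=\frac i2\frac{\lambda}{\bar\lambda^2},\qquad
\frac{\partial}{\partial\tau}\frac{y^2}{\lambda^2}=-iy\frac{\bar\lambda}{\lambda^3}.$$
Multiply these by $\psi(c,d)/\lambda^2$ and $\psi(c,d)/\bar\lambda$ respectively, and sum. The first formula uses that $\psi$ is real.
\end{proof}

\begin{ppn}\label{ppn:cusp}
Let $\Phi$ be the power series in $e^{2\pi i\tau/N}$ without constant term such that $2\Phi''(\tau)=G_\psi(\tau)-a(\psi)$. There is a real number $a^*(\psi)$ such that
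$$R_\psi=a(\psi)y+\frac{ia^*(\psi)}{y}-2i\Phi'+\frac{\Phi-\overline{\Phi}}{y}.$$
\end{ppn}

\begin{proof}
Direct differentiation shows that $R_1=a(\psi)y-2i\Phi'+(\Phi-\overline\Phi)/y$ satisfies both equations of Proposition \ref{ppn:pde}. By the second equation, $R_\psi-R_1=\bar h/y$ with $h$ holomorphic of period $N$. The first equation then reads $y\overline{h'}=i\operatorname{Re}h$. So $h'$ is purely imaginary, and hence constant. By periodicity $h'=0$, and then $\operatorname{Re}h=0$.
\end{proof}

Suppose that $R_\psi$ is not identically zero. Let $n$ be its order of vanishing at $\tau_0\in\HH$, and let $p_n$ be the homogeneous part of degree $n$ of its Taylor series. By Proposition \ref{ppn:pde}, $\partial R_\psi/\partial\bar\tau$ vanishes to order $n$, so $\partial p_n/\partial\bar\tau=0$. Therefore
\begin{equation}\label{eq:local}
R_\psi(\tau)=C(\tau-\tau_0)^n+O(|\tau-\tau_0|^{n+1}),\qquad C\neq0 .
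\end{equation}
We put $\ord_{\tau_0}R_\psi=n$.

Let $\Gamma$ be either $\Gamma(N)$ with $N\geq3$, or $\Gamma_1(N)$ with $N\geq5$. Then $\Gamma$ acts freely on $\HH$ and all its cusps are regular. Assume that $\Gamma$ fixes $\psi$. For a cusp $\mathfrak c=\gamma(i\infty)$, we put $\ord_{\mathfrak c}R_\psi=0$ if $a(\psi|\gamma)$ and $a^*(\psi|\gamma)$ are not both zero. If both are zero, then $G_\psi\neq0$ by Proposition \ref{ppn:cusp}, and we let $\ord_{\mathfrak c}R_\psi\geq1$ be the order of vanishing of $G_\psi$ at $\mathfrak c$.

\begin{thm}\label{thm:valence}
Put $\mu=[\SL_2(\Z):\pm\Gamma]$. If $R_\psi\neq0$, then
$$\sum_{\tau\in\Gamma\backslash\HH}\ord_\tau R_\psi+\sum_{\mathfrak c}\ord_{\mathfrak c}R_\psi=\frac{\mu}{12},$$
and every term on the left is a non-negative integer.
\end{thm}

\begin{proof}
Let $\mathfrak c=\gamma(i\infty)$ have width $w$, and put $q_w=e^{2\pi i\tau/w}$ and $n=\ord_{\mathfrak c}R_\psi$. Apply Proposition \ref{ppn:cusp} to $\psi|\gamma$ and let $y\to\infty$. If $n=0$, then
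$$R_{\psi|\gamma}=\bigl(a(\psi|\gamma)y+ia^*(\psi|\gamma)/y\bigr)(1+o(1)).$$
If $n\geq1$, then $\Phi=Cq_w^n+\cdots$ with $C\neq0$, and
$$R_{\psi|\gamma}=\frac{4\pi n}{w}\,Cq_w^n\,(1+O(1/y)).$$
In either case $R_{\psi|\gamma}$ has no zero for large $y$, and its winding number along a small circle around $q_w=0$ is $n$. Together with \eqref{eq:local}, this shows that $R_\psi$ has finitely many zeros on $\Gamma\backslash\HH$.

Let $\Delta$ be the discriminant cusp form. By \eqref{eq:mod}, $R_\psi^{12}/\Delta$ is a continuous function on $\Gamma\backslash\HH$. Its winding number is $12\ord_\tau R_\psi$ around $\tau$, and $12\ord_{\mathfrak c}R_\psi-w$ around $\mathfrak c$. Remove small discs around the zeros and the cusps from the compact modular curve. The function maps what remains to $\C^*$, so the sum of these winding numbers is zero. Since the widths add up to $\mu$, the formula follows.
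\end{proof}

For $x=(x_1,x_2)\in(\Z/N\Z)^2$, put
$$\psi_x(c,d)=\sin\frac{2\pi(dx_1-cx_2)}{N},\qquad R_x=R_{\psi_x}.$$
Then $\psi_x|\gamma=\psi_{x\gamma}$. By Fourier analysis, the $\psi_x$ with $2x\neq0$, taken modulo sign, form a basis of the odd functions. Let $\mathbf B_3$ be the third Bernoulli polynomial, extended periodically from $[0,1)$. Its Fourier expansion gives
\begin{equation}\label{eq:B3}
a(\psi_x)=\frac{4\pi^3}{3}\,\mathbf B_3\left(\frac{x_1}{N}\right).
\end{equation}

\begin{lem}\label{lem:indep}
\begin{enumerate}[{\rm(i)}]
\item If $\psi\neq0$ is supported on elements of exact order $N$, then $a(\psi|\gamma)\neq0$ for some $\gamma\in\SL_2(\Z)$. In particular $R_\psi\neq0$.
\item The functions $R_x$, with $x$ of exact order $N$ modulo sign, are linearly independent over $\R$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $|\psi|$ attain its maximum at $v$, and choose $\gamma$ with $(0,1)\gamma^{-1}\equiv v$. Then $a(\psi|\gamma)=2\sum_{n\geq1}\psi(nv)n^{-3}$. This is non-zero because $\sum_{n\geq2}n^{-3}<1$.

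(ii) Regard $x$ as an element of $(\Q/\Z)^2$, and let $V_M$ be the real span of the $R_x$ with $x$ of exact order $M$. For a prime $p$, orthogonality of characters gives
$$R_x=p\sum_{px'=x}R_{x'}.$$
Let $x$ have order $M$. If $p\mid M$, every $x'$ has order $pM$, so $R_x\in V_{pM}$. If $p\nmid M$, exactly one $x'$, which we write as $p^{-1}x$, has order $M$, and the others have order $pM$. Then $R_x\equiv pR_{p^{-1}x}$ modulo $V_{pM}$. Choosing $e\geq1$ with $p^e\equiv1\pmod M$ and iterating, we obtain $(1-p^e)R_x\in V_{pM}$.

Thus $V_M\subset V_N$ whenever $M\mid N$, and $V_N$ contains $R_\psi$ for every odd $\psi$ of level $N$. By (i), $\dim V_N$ is at least half the number of elements of exact order $N$. This is the number of its generators modulo sign.
\end{proof}

\section{Elements in motivic cohomology}

\subsection{Bloch's elements}
For an elliptic curve $E$ over a subfield of $\C$, the group $H^2_{\M}(E,\Q(2))$ is the kernel of the tame symbols on $K_2$ of the function field, tensored with $\Q$. For functions with divisors $\sum m_i(P_i)$ and $\sum n_j(Q_j)$, put
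$$\beta(f,g)=\sum_{i,j}m_in_j(P_i-Q_j),$$
and extend $\beta$ linearly to formal sums of symbols.

We recall the construction of \cite[Lecture 10]{Bloch}. Let $E$ be defined over a number field $L$ with $E[N]\subset E(L)$. Choose functions $f_Q$ $(Q\in E[N])$ and $g$ with
$$\operatorname{div}f_Q=N(Q)-N(O),\qquad\operatorname{div}g=\sum_{Q\in E[N]}(Q)-N^2(O).$$
For $P\in E[N]$, there are unique $c_Q\in L^*\otimes\Q$ such that
$$\eps(P)=-N^{-3}\{f_P,g\}+\sum_{Q\neq O}\{c_Q,f_Q\}$$
has trivial tame symbols away from $O$. By Weil reciprocity it belongs to $H^2_{\M}(E,\Q(2))$. Since $K_2(L)$ is torsion, it does not depend on the scaling of the functions. Hence it is Galois equivariant, and descends to the field of definition of $(E,P)$. The value of $\beta$ on this expression is $(P)-(O)$.

On $X_t$ take $O=[-1:1:0]$. Each element $\xi_{j,t}$ is the symbol $\{O,P_j,2P_j\}$ of \cite{DJZ}, where $P_1,\dots,P_4$ generate the four subgroups of order $3$ \cite[Section 3.2]{Nemoto}. It depends only on the isomorphism class of $(X_t,P_j)$ and changes sign with $P_j$. Its image under $\beta$ is $\pm27(P_j)$ modulo divisors invariant under $P\mapsto-P$. The subgroup $\langle P_1\rangle$ lies on the line $z_0=0$.

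\subsection{The regulator and the boundary}
The real regulator of $\sum\{f,g\}$ is the class of $i\eta$, where $\eta=\sum(\log|f|\,d\arg g-\log|g|\,d\arg f)$. Put $E_\tau=\C/(\Z\tau+\Z)$, with coordinate $u$, and identify $x\in(\Z/N\Z)^2$ with the point $(x_1\tau+x_2)/N$.

\begin{ppn}[{Bloch \cite[Lecture 10]{Bloch}, see also \cite{GL}}]\label{ppn:reg}
There is an absolute constant $\kappa\neq0$ with the following property. If a sum of symbols belongs to $H^2_{\M}(E_\tau,\Q(2))$ and its image under $\beta$ is $\sum n_x(x)$, supported on $E_\tau[N]$, then
$$\int_{E_\tau}\eta\wedge d\bar u=\kappa y\sum_xn_xR_x(\tau).$$
\end{ppn}

Integration against $d\bar u$ is an $\R$-linear isomorphism $H^1(E_\tau,\R)\to\C$. So a real combination of such regulators vanishes if and only if the corresponding combination of the $R_x$ vanishes at $\tau$.

Let $v$ be a place of $L$ where $E$ has split multiplicative reduction, with Tate parameter $q_v$. If $P$ is represented by $u_P\in L_v^*$, put $\ell_v(P)=v(u_P)/v(q_v)\in\Q/\Z$.

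\begin{ppn}[{Schappacher-Scholl \cite[Section 3]{SS}}]\label{ppn:boundary}
Let $\xi\in H^2_{\M}(E,\Q(2))$ be a sum of symbols of functions with divisors supported on $E[N]\subset E(L)$, and let $\sum n_P(P)$ be its image under $\beta$. Up to a non-zero factor, the boundary of $\xi$ at $v$ is
$$\sum_Pn_P\mathbf B_3(\ell_v(P)).$$
The element $\xi$ is integral if and only if this sum vanishes at every place of split multiplicative reduction.
\end{ppn}

We also use two standard facts. Extension of the base field is injective on motivic cohomology with rational coefficients, and integrality may be tested after a finite extension.

\section{Ranks of regulators}

\subsection{The Hesse cubic curves}
The Hesse family, with a suitable basis of $X_t[3]$, is the universal elliptic curve over $\Gamma(3)\backslash\HH\cong\C\setminus\mu_3$. Changing the basis by $\SL_2(\Z/3\Z)$ acts on $t$ through $T$ (see \cite{AD}). The four cusps correspond to the four subgroups of order $3$, and $T$ permutes them doubly transitively. The cusp $t=\infty$ corresponds to $\langle P_1\rangle$.

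\begin{proof}[Proof of Theorem \ref{thm:hesse}]
(i) Let $f\in\R^4$ be non-zero. By Proposition \ref{ppn:reg}, the regulator $r_t(f)$ is given by $R_\psi$ for a non-zero $\psi$ of level $3$ independent of $t$. We have $R_\psi\neq0$ by Lemma \ref{lem:indep}. Since $\mu=12$ for $\Gamma(3)$, Theorem \ref{thm:valence} shows that $r_t(f)=0$ for at most one $t$. Hence $r_t\oplus r_{t'}$ is injective, and both sides have dimension $4$.

(ii) Suppose that $\sum f_j\xi_{j,t}=0$ with $0\neq f\in\Q^4$. Applying an automorphism $\sigma$ of $\C$ over $\Q(\mu_3)$, we obtain the same relation on $X_{\sigma(t)}$. By (i), $\sigma(t)=t$. Therefore $t\in\Q(\mu_3)$.

For a cusp $\mathfrak c$, let $a_{\mathfrak c}$ be the constant term of $G_\psi$ at $\mathfrak c$, which is defined up to sign. By Lemma \ref{lem:indep} (i), these four numbers determine $f$. Regard $f$ as an odd function on $X_t[3]$. By \eqref{eq:B3}, $a_{\mathfrak c}$ is a non-zero multiple of the sum of $f$ over a non-trivial coset of the subgroup corresponding to $\mathfrak c$.

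We claim that $a_\infty\neq0$ implies $3t\in\Z[\zeta]$. Indeed, if $v(3t)<0$, then $X_t$ reduces at $v$ to the triangle $x_0y_0z_0=0$, and the three cosets of $\langle P_1\rangle$ reduce to smooth points of its three sides. By Proposition \ref{ppn:boundary}, the boundary of $\sum f_j\xi_{j,t}$ at $v$ is a non-zero multiple of $a_\infty$. Since the element is zero, the claim follows.

Suppose that at least two of the $a_{\mathfrak c}$ are non-zero. After moving $t$ by $T$, we may assume that $a_\infty a_1\neq0$. Apply the claim to $t$ and to $(t+2)/(t-1)$. With $\delta=3t-3$, we find that $\delta$ and
$$\frac{3(t+2)}{t-1}=3+\frac{27}{\delta}$$
both belong to $\Z[\zeta]$. Hence $t\in\Sigma$.

Otherwise we may assume that only $a_\infty$ is non-zero. Then $f$ is constant on the cosets of $\langle P_1\rangle$, since such an odd function has the other three constant terms equal to zero. The divisors of $x=x_0/z_0$ and $y=y_0/z_0$ are differences of these cosets, and the odd part of $\beta(x,y)$ is a non-zero multiple of $f$ (cf.\ \cite[Section 4.5]{Nemoto}). On $X_0$ we have $9\{x,y\}=\{-x^3,1+x^3\}=0$. Thus $r_0(f)=0$, and (i) gives $t=0$. This point belongs to $\Sigma$, with $\delta=-3$.
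\end{proof}

\subsection{The modular curves $Y_1(N)$ of genus zero}
For $\Gamma_1(N)$ we have the following values.
$$
\begin{array}{c|ccccccc}
N&5&6&7&8&9&10&12\\\hline
m&2&2&3&3&4&4&5\\
\mu&12&12&24&24&36&36&48
\end{array}
$$
In every case
\begin{equation}\label{eq:match}
\mu/12=m-1 .
\end{equation}
For $f\in\R^m$ and $s\in\Z/N\Z$, put
$$\hat f(s)=\sum_{j=1}^mf_j\sin\frac{2\pi js}{N},\qquad
a_s(f)=2\sum_{n\geq1}\frac{\hat f(ns)}{n^3}=\frac{4\pi^3}{3}\sum_{j=1}^mf_j\mathbf B_3\left(\frac{js}{N}\right).$$
The regulator of $\sum f_j\eps(jP)$ on the family $(E_\tau,(s\tau+1)/N)$ is given by the function $\psi^{(s)}(c,d)=\hat f(ds-c)$, and $a(\psi^{(s)})=a_s(f)$. All the $\psi^{(s)}$ are $\SL_2(\Z)$-translates of $\psi^{(0)}$, which is fixed by $\Gamma_1(N)$. We write $R_f=R_{\psi^{(0)}}$.

Let $\mathfrak c_s$ be the cusp of $X_1(N)$ reached by this family as $\tau\to i\infty$. The class of $\pm s$ is an invariant of the cusp, so $\mathfrak c_1,\dots,\mathfrak c_m$ are distinct.

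\begin{lem}\label{lem:cusps}
\begin{enumerate}[{\rm(i)}]
\item The linear forms $a_1,\dots,a_m$ on $\R^m$ are independent. In particular $R_f\neq0$ if $f\neq0$.
\item Let $f\neq0$. If $\gcd(s,N)\leq2$ and $a_s(f)=0$, then $\ord_{\mathfrak c_s}R_f\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $a_1(f)=\dots=a_m(f)=0$. Since $a_s(f)$ is odd in $s$, it vanishes for all $s$. Choose $s$ where $|\hat f|$ is maximal. As $\sum_{n\geq2}n^{-3}<1$, we obtain $\hat f=0$, and so $f=0$.

(ii) Choose $k\in\Z$ with $ks\equiv-2\pmod N$. Then $\psi^{(s)}$ is invariant under the involution $(c,d)\mapsto(-c,d+ck)$. On the line $\operatorname{Re}\tau=k/2$, this involution interchanges $\lambda$ and $\bar\lambda$. Hence $R_{\psi^{(s)}}$ is real on this line. By Proposition \ref{ppn:cusp}, its imaginary part is $a^*(\psi^{(s)})/y$ up to an exponentially small term. Therefore $a^*(\psi^{(s)})=0$, and both constant terms vanish.
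\end{proof}

\begin{ppn}\label{ppn:interp}
Let $S\subset\{1,\dots,m\}$ consist of integers $s$ with $\gcd(s,N)\leq2$, and put
$$W_S=\{f\in\R^m\mid a_s(f)=0\text{ for all }s\in S\}.$$
Let $Z$ be a finite set of closed points of $Y_1(N)_{\Q}$, of total degree $e$. Then the sum of the regulator maps at the points of $Z$,
$$r_Z\colon W_S\to\R^e,$$
has rank $\min(m-|S|,e)$.
\end{ppn}

\begin{proof}
We have $\dim W_S=m-|S|$ by Lemma \ref{lem:cusps} (i).

Suppose first that $e\geq m-|S|$, and let $f\neq0$ lie in the kernel. The set $Z$ gives $e$ distinct points of $\Gamma_1(N)\backslash\HH$. The function $R_f$ vanishes at each of them by Proposition \ref{ppn:reg}, and it has positive order at $|S|$ cusps by Lemma \ref{lem:cusps} (ii). Theorem \ref{thm:valence} and \eqref{eq:match} give $e+|S|\leq m-1$, a contradiction. So $r_Z$ is injective.

Suppose next that $e<m-|S|$. Since $Y_1(N)(\Q)$ is infinite, we can add rational points to $Z$ to obtain a set $Z'$ of degree exactly $m-|S|$. Then $r_{Z'}$ is an injective map between spaces of the same dimension. So it is bijective, and its projection $r_Z$ is surjective.
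\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Part (i) is Proposition \ref{ppn:interp} with $S=\emptyset$.

For (ii), let $S$ be the set of $s\in\{1,\dots,m\}$ such that $\ell_v(P)=\pm s/N$ at some place $v$ of $F(E[N])$ of split multiplicative reduction. The places with $2\ell_v(P)=0$ impose no condition, so $W\otimes\R=W_S$ by Proposition \ref{ppn:boundary}. If $N\neq9,12$, every $s\leq m$ satisfies $\gcd(s,N)\leq2$, and Proposition \ref{ppn:interp} gives the rank.

Finally, if $\sum f_j\eps(jP)=0$, then $f\in W$ and $r_{E,P}(f)=0$. When $\dim W\leq d$, this forces $f=0$.
\end{proof}

\begin{rmk}\label{rmk:units}
Write $(E,P)$ in Tate's normal form
$$y^2+(1-c)xy-by=x^3-bx^2,\qquad P=(0,0).$$
If $c$ is an algebraic integer and $b$ is a unit, then $P$ has non-singular reduction at every place, so $W=\Q^m$. For $N=5$ we have $b=c=u$, and for $N=7$ we have $b=u^3-u^2$ and $c=u^2-u$, where $u$ is a coordinate on $X_1(N)$. Consequently, provided that $E$ is smooth, Bloch's elements are integral and their regulators form a basis of $H^2_{\D}(E_{/\R},\R(2))$ in the following cases:
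\begin{enumerate}[{\rm(i)}]
\item $N=5$, and $u$ is any quadratic unit;
\item $N=7$, and $u$ is any cubic unit such that $1-u$ is a unit.
\end{enumerate}
\end{rmk}

\subsection{Arbitrary level}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Embed $\overline k$ in $\C$, and choose a basis $(P,Q)$ of $E[N]$ such that $(E,P,Q)\cong(E_\tau,\tau/N,1/N)$ for some $\tau$. For $\sigma\in\operatorname{Gal}(\overline k/k(\mu_N))$, the basis $(\sigma P,\sigma Q)$ has the same Weil pairing, so it defines a point of $\Gamma(N)\backslash\HH$. Since $\operatorname{Aut}(E_{\C})=\{\pm1\}$, the number of distinct points obtained is
$$\frac{|\pm H|}{2}>\frac1{12}\cdot\frac{|\SL_2(\Z/N\Z)|}{2}=\frac{\mu}{12}.$$
Suppose that a real combination $\sum f_x\eps(x_1P+x_2Q)$ has trivial regulator at all embeddings, where $x$ runs over the elements of exact order $N$ modulo sign. Then $\sum f_xR_x$ vanishes at all these points. By Theorem \ref{thm:valence} it is identically zero, and Lemma \ref{lem:indep} (ii) gives $f_x=0$ for all $x$.
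\end{proof}

If $k=\Q$, the determinant is surjective on the Galois image. The index of $H$ is then the index of that image in $\operatorname{GL}_2(\Z/N\Z)$, which is at most the adelic index. This justifies the assertion following Theorem \ref{thm:level}.

\begin{rmk}\label{rmk:sharp}
For the curve $y^2+y=x^3-x^2$ of conductor $11$ and $N=5$, the group $H$ has order $5$, so $\pm H$ has index $12$. If $P$ is a rational point of order $5$, the regulators of $\eps(P)$ and $\eps(2P)$ lie on one real line. Their ratio is even rational, as found in \cite{BG} and proved by Bertin \cite{Bertin}.
\end{rmk}

\subsection{Irrationality of regulators}
We use the following case of a theorem of D.~V. and G.~V. Chudnovsky, which builds on work of Siegel and Galochkin.

\begin{thm}[{\cite[Theorem I]{CC}}]\label{thm:CC}
Let $h_1,\dots,h_l\in\Q[[z]]$ be $G$-functions satisfying a first order linear differential system over $\Q(z)$. Suppose that $1,h_1,\dots,h_l$ are linearly independent over $\Q(z)$. Then $1,h_1(1/b),\dots,h_l(1/b)$ are linearly independent over $\Q$ for all sufficiently large integers $b$.
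\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
We work at the cusp $\mathfrak c_1$, using the family $(E_\tau,\tau/N)$. Put $q=e^{2\pi i\tau/N}$. This family is the Tate curve $\mathbb G_m/q^{N\Z}$ with the point $q$, which is defined over $\Q((q))$. Hence $X_1(N)$ has a coordinate $z=q+O(q^2)$ over $\Q$ with rational $q$-expansion.

Let $f\in\Q^m$ satisfy $a_1(f)=0$, and extend it to an odd function on $\Z/N\Z$. Such $f$ form a space of dimension $m-1$. The regulator of $\sum f_j\eps(jP)$ is given by $\psi(c,d)=\hat f(d)$, and the Lipschitz summation formula yields
$$G_\psi=-\frac{4\pi^3}{N^2}\sum_{c,n\geq1}f(n)n^2q^{cn}.$$
By Proposition \ref{ppn:cusp} and Lemma \ref{lem:cusps} (ii), we have for purely imaginary $\tau$
\begin{equation}\label{eq:g}
R_\psi=\frac{2\pi^2}{N}\,g_f,\qquad g_f=\sum_{c,n\geq1}f(n)\frac nc\,q^{cn}.
\end{equation}

Let $A\neq0$ be a modular form of weight one on $X_1(N)$ with rational $q$-expansion. As a power series in $z$, it is a $G$-function satisfying a Picard-Fuchs equation of order two over $\Q(z)$. Below, a prime denotes $d/dz$. Since $q\,dg_f/dq$ has weight three and $q\,dz/dq$ has weight two, we have $g_f'\in\Q(z)A$. Hence $g_f$ is a $G$-function of $z$. Let $g_1,\dots,g_{m-1}$ correspond to a basis of the space of $f$. Then $A,A',g_1,\dots,g_{m-1}$ satisfy a first order system over $\Q(z)$. We show that, together with $1$, they are linearly independent over $\Q(z)$.

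Suppose first that $p_0+p_1A+p_2A'=0$ with $p_i\in\Q(z)$. Apply an element of the modular group of the family with lower row $(c,d)$, $c\neq0$. It multiplies $A$ by $c\tau+d$, and we obtain
$$p_0(1-c\tau-d)+cp_2A\tau'=0 .$$
Here $\tau'$ is meromorphic in $q$, while $\tau$ is not. So $p_0=0$, and then $p_2=p_1=0$.

The space $M=\Q(z)+\Q(z)A+\Q(z)A'$ is stable under differentiation. Suppose that $\sum p_jg_j\in M$ is a non-trivial relation with the least number of terms, normalized so that one $p_j$ equals $1$. Differentiating gives a shorter relation, so all $p_j$ are constant. Thus $g_f\in M$ for some $f\neq0$.

By Lemma \ref{lem:cusps} (i), $G_\psi$ has a non-zero constant term $a$ at some cusp $\gamma(i\infty)$. The lower row $(c,d)$ of $\gamma$ has $c\neq0$, because $a_1(f)=0$. Put $\tau=\gamma\tau_1$ and $q_1=e^{2\pi i\tau_1/N}$. Every element of $M$ has the form $\alpha_0+\alpha_1\tau_1$, with $\alpha_0,\alpha_1$ meromorphic at $q_1=0$. In its derivative with respect to $\tau_1$, the coefficient of $\tau_1$ is $d\alpha_1/d\tau_1$, which has no constant term. On the other hand, by \eqref{eq:mod}, $dg_f/d\tau_1$ is a non-zero constant multiple of
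$$(c\tau_1+d)G_{\psi|\gamma}(\tau_1)=(c\tau_1+d)(a+O(q_1)).$$
This is a contradiction, and the independence follows.

Now let $b$ be a large positive integer, and let $(E,P)$ be the rational point $z=1/b$ of $Y_1(N)$. The corresponding $q$ is small and positive, so \eqref{eq:g} applies. By Theorem \ref{thm:CC}, the numbers $g_j(1/b)$ are linearly independent over $\Q$. By Proposition \ref{ppn:reg}, so are the regulators of the corresponding $m-1$ elements of $H^2_{\M}(E,\Q(2))$. Since $m-1\geq2$, they cannot all lie in $\Q\cdot\pi^{-2}L(E,2)$. Finally $|j(E)|\to\infty$ as $b\to\infty$, so we obtain infinitely many curves.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} M.~Artebani and I.~Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign. Math. (2) \textbf{55} (2009), 235--273.

\bibitem{Beilinson} A.~A.~Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. \textbf{30} (1985), 2036--2070.

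\bibitem{Bertin} M.~J.~Bertin, \emph{Mesure de Mahler et r\'egulateur elliptique: preuve de deux relations ``exotiques''}, in: Number theory, CRM Proc. Lecture Notes \textbf{36}, Amer. Math. Soc., 2004.

\bibitem{Bloch} S.~Bloch, \emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves}, CRM Monograph Series \textbf{11}, Amer. Math. Soc., 2000.

\bibitem{BG} S.~Bloch and D.~Grayson, \emph{$K_2$ and $L$-functions of elliptic curves: computer calculations}, Contemp. Math. \textbf{55} (1986), 79--88.

\bibitem{Boyd} D.~W.~Boyd, \emph{Mahler's measure and special values of $L$-functions}, Experiment. Math. \textbf{7} (1998), 37--82.

\bibitem{BJLR} F.~Brunault, R.~de Jeu, H.~Liu and F.~Rodriguez Villegas, \emph{$K_2$ of elliptic curves over non-Abelian cubic and quartic fields}, preprint, 2024.

\bibitem{CC} D.~V.~Chudnovsky and G.~V.~Chudnovsky, \emph{Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions}, in: Number theory (New York, 1983--84), Lecture Notes in Math. \textbf{1135}, Springer, 1985, 9--51.

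\bibitem{DJZ} T.~Dokchitser, R.~de Jeu and D.~Zagier, \emph{Numerical verification of Beilinson's conjecture for $K_2$ of hyperelliptic curves}, Compos. Math. \textbf{142} (2006), 339--373.

\bibitem{GL} A.~B.~Goncharov and A.~M.~Levin, \emph{Zagier's conjecture on $L(E,2)$}, Invent. Math. \textbf{132} (1998), 393--432.

\bibitem{GHLL} A.~Graham, A.~Horawa, P.~Lack and Z.~Luo, \emph{Classes in $K_2$ of universal elliptic curves}, arXiv:2612.27556.

\bibitem{Jones} N.~Jones, \emph{Almost all elliptic curves are Serre curves}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1547--1570.

\bibitem{LJ} H.~Liu and R.~de Jeu, \emph{On $K_2$ of certain families of curves}, Int. Math. Res. Not. (2015), 10929--10958.

\bibitem{Nemoto} Y.~Nemoto, \emph{Regulator of the Hesse cubic curves and hypergeometric functions}, Manuscripta Math.; arXiv preprint, 2023.

\bibitem{Rod} F.~Rodriguez Villegas, \emph{Modular Mahler measures I}, in: Topics in number theory, Kluwer, 1999, 17--48.

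\bibitem{SS} N.~Schappacher and A.~J.~Scholl, \emph{The boundary of the Eisenstein symbol}, Math. Ann. \textbf{290} (1991), 303--321; Erratum, ibid., 815.

\bibitem{Vekua} I.~N.~Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

\end{thebibliography}

\end{document}
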